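\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pf}{\operatorname{Pf}}
\begin{document}

\begin{center}
{\large\bf Bilinearization and General Solution to the Discrete Schwarzian KdV Equation in Arbitrary Dimension}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Cauchy problem is solved for the non-autonomous discrete Schwarzian KdV equation with values in $d$-dimensional space, which is the equation of discrete isothermic nets. We first bilinearize the equation. We then write every solution as a ratio of Pfaffians whose entries are explicit in the initial data on an arbitrary staircase. Finally we prove that, after removing an explicit factor, the denominators are pairwise coprime polynomials whose degree is twice an enclosed lattice area. They are irreducible for $d\ge3$, products of two irreducible factors for $d=2$, and squares for $d=1$. This determines the exact degrees and the poles of the solution.
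\end{abstract}

\section{Introduction}
This article is concerned with the equation
\begin{equation}\label{eq}
(z-z_{10})(z_{10}-z_{11})^{-1}(z_{11}-z_{01})(z_{01}-z)^{-1}=\frac{\lambda(l_1)}{\mu(l_2)}
\end{equation}
for a function $z(l_1,l_2)$ with values in $\C^d$. Double subscripts on lattice functions denote shifts, so that $z_{10}=z(l_1+1,l_2)$. The space $\C^d$ carries the bilinear form $x\cdot x'=\sum x_ix_i'$, and products are taken in the Clifford algebra with $x^2=|x|^2:=x\cdot x$. A vector is thus invertible when $|x|^2\ne0$, and $x^{-1}=x/|x|^2$. Our only assumption on the parameters is
\[
\lambda(i)\,\mu(j)\,\bigl(\lambda(i)-\mu(j)\bigr)\neq0\quad\text{for all }i,j .
\]
In particular they may be constant.

For $d=1$, equation (\ref{eq}) is the {\it discrete Schwarzian KdV equation} (dSKdV) \cite{NC,ABS}, and for $d=2$ it splits into two copies of it. For $d\geq 3$ and real data it defines the {\it discrete isothermic nets} of Bobenko and Pinkall \cite{BP,Schief,BS}.

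Hay, Kajiwara and Masuda \cite{HKM}, who name these nets as a motivation, bilinearized the scalar non-autonomous equation and constructed special solutions of soliton, molecule and Painlev\'e type. Other work on solitons and $\tau$ functions of the scalar equation includes \cite{HZ,SZZ,Atk}. Arbitrary initial data were treated by Affolter, de Tili\`ere and Melotti \cite{ATM1,ATM2}. They embed the scalar equation in the discrete Schwarzian KP equation and express its solution through dimer partition functions. These are determinants whose order is quadratic in the distance from the initial data. They also note that it is unclear whether this description covers the higher-dimensional version.

For $d\ge3$, Bobenko and Suris \cite{BS} showed that a solution lifts to a solution of the discrete Moutard equation in the light cone. Iterated Moutard transformations have a well-known Pfaffian form \cite{NS,Dol}, whose input is a background solution together with its eigenfunctions. Pfaffians also describe vector Pad\'e approximants \cite{GBW}. To our knowledge, no closed formula in terms of Cauchy data was available for (\ref{eq}) with $d\geq3$.

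Our aim is to pass from special solutions of the scalar equation to all solutions in every dimension. In section 2 we put the Moutard lift in bilinear form and solve it for arbitrary data on any staircase (Theorem \ref{thm:main}). The value at $(l_1,l_2)$ is a ratio of Pfaffians of order at most $l_1+l_2+2$. They are built from invariant subspaces of one triangular matrix of squared distances. This use of invariant subspaces is modelled on the theory of divisors of matrix polynomials \cite{GLR}.

In section 3 we determine how the Pfaffians factorize and find their exact degrees (Theorems \ref{thm:irr} and \ref{thm:deg}). Degree growth of scalar lattice equations is studied in \cite{Via,ATM1,Mase1}. The idea of proving irreducibility by moving the initial data comes from \cite{KMMT,Mase2}. We end by recovering the bilinear equations of \cite{HKM} for the general scalar solution.

\section{Bilinearization and Pfaffian Solution}
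\subsection{Bilinear Equations}
We work on a rectangle $\Pi=\{0,\dots,n\}\times\{0,\dots,m\}$ with $n,m\ge1$, and put $N=n+m$. The {\it parameter} of an edge is $\lambda(l_1)$ if it is horizontal and $\mu(l_2)$ if it is vertical. A {\it solution} is a map $z:\Pi\to\C^d$ whose edge vectors are invertible and which satisfies (\ref{eq}) on each cell.

A {\it staircase} $\Gamma=(P_0,\dots,P_N)$ is a path from $(0,0)$ to $(n,m)$ with steps $(1,0)$ and $(0,1)$. A {\it flip} replaces a corner of $\Gamma$ by the opposite vertex of the cell at that corner. Any two staircases are connected by flips.

\begin{lemma}\label{lem:leg}
Let $z,z',z^\circ,z''$ be the values at the vertices of a cell in cyclic order, starting anywhere. Suppose that the four edge vectors are invertible, and let $\alpha,\beta$ be the parameters of $zz'$ and $zz''$. Then (\ref{eq}) holds if and only if $z^\circ-z$ is invertible and
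\begin{equation}\label{leg}
(\alpha-\beta)(z^\circ-z)^{-1}=\alpha(z'-z)^{-1}-\beta(z''-z)^{-1}.
\end{equation}
In that case both diagonals are invertible.
\end{lemma}
\begin{proof}
Write the left side of (\ref{eq}) as $q=ab^{-1}ce^{-1}$, where $a+b+c+e=0$. If $q$ is a scalar, then reversal, inversion and conjugation give $bc^{-1}ea^{-1}=1/q$. Hence it suffices to start at the lower left vertex. The identity $q-1=(a+b)b^{-1}(b+c)e^{-1}$ shows that (\ref{eq}) makes both diagonals invertible. Now translate so that $z=0$, and let $w',w^\circ,w''$ be the inverses of $z',z^\circ,z''$. From $w'-w^\circ=w^\circ(z^\circ-z')w'$ and its analogue for $w''$ we get $q=(w'-w^\circ)^{-1}(w''-w^\circ)$. This equals $\alpha/\beta$ exactly when (\ref{leg}) holds.
\end{proof}

Let $V=\C\oplus\C^d\oplus\C$. For $Y=(F,G,H)\in V$ and $z\in\C^d$ put
\[
\langle Y,Y'\rangle=FH'+HF'-2\,G\cdot G',\qquad \hat z=(1,z,|z|^2),
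\]
so that $\langle\hat z,\hat z'\rangle=|z-z'|^2$. For a scalar function $\tau$ and a $V$-valued function $Y$ we consider the bilinear equations
\begin{gather}
\langle Y,Y\rangle=0,\qquad \langle Y,Y_{10}\rangle=\lambda\,\tau\tau_{10},\qquad \langle Y,Y_{01}\rangle=\mu\,\tau\tau_{01},\label{B1}\\
\langle Y_{10},Y_{01}\rangle=(\lambda-\mu)\,\tau\tau_{11},\qquad \langle Y,Y_{11}\rangle=(\lambda-\mu)\,\tau_{10}\tau_{01},\label{B2}\\
Y_{11}\tau-Y\tau_{11}=Y_{10}\tau_{01}-Y_{01}\tau_{10}.\label{B3}
\end{gather}
They are imposed on all vertices, edges and cells of $\Pi$. The quotient $Y/\tau$ is the Moutard lift of \cite{BS}.

\begin{proposition}\label{prop:bil}
Let $(\tau,Y)$ satisfy (\ref{B1})--(\ref{B3}), with $\tau F\ne0$ on a staircase $\Gamma$. A solution of (\ref{eq}) with the values $G/F$ on $\Gamma$ exists if and only if $\tau F\neq0$ on all of $\Pi$. It is then unique and equal to $G/F$.
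\end{proposition}
\begin{proof}
Where $\tau F\ne0$, put $z=G/F$ and $s=\tau/F$. By (\ref{B1}) we have $Y/\tau=\hat z/s$, and
\begin{equation}\label{edge}
|z'-z|^2=\alpha\,ss'\neq0
\end{equation}
on an edge with parameter $\alpha$ joining two such points.

Label a cell as in Lemma \ref{lem:leg}, and suppose that $\tau F\ne0$ at the three vertices other than $\circ$. By (\ref{B2}), $\tau^\circ\ne0$ if and only if $z'-z''$ is invertible. If so, (\ref{B3}) gives
\[
Y^\circ/\tau^\circ=Y/\tau+\gamma\,(Y'/\tau'-Y''/\tau''),\qquad\gamma\ne0 .
\]
Translations of $\C^d$ are induced by linear isometries of $V$ that preserve $F$, so we may assume $z=0$. Then $Y/\tau=(1/s,0,0)$, and (\ref{edge}) gives $Y'/\tau'=\alpha s\,(|z'|^{-2},z'^{-1},1)$, and similarly for $Y''$. The last two components of $Y^\circ/\tau^\circ$ are therefore $\gamma s(\alpha-\beta)(w,1)$, where
\[
w=\frac{\alpha z'^{-1}-\beta z''^{-1}}{\alpha-\beta}.
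\]
Since $Y^\circ$ is null, it is a nonzero multiple of $(|w|^2,w,1)$.

Thus $\tau^\circ F^\circ\ne0$ if and only if $z'-z''$ and $w$ are invertible, and then $G^\circ/F^\circ=w^{-1}$. By Lemma \ref{lem:leg}, if a solution takes the three given values, these conditions hold and its fourth value is $w^{-1}$. Conversely, if $\tau^\circ F^\circ\neq0$, then (\ref{edge}) and Lemma \ref{lem:leg} show that the cell satisfies (\ref{eq}). Induction along flips completes the proof.
\end{proof}

\subsection{Pfaffian Solution to the Cauchy Problem}
Fix a staircase $\Gamma$, and let $\alpha_j$ be the parameter of its step $P_{j-1}P_j$. Prescribe values $\zeta_j\in\C^d$ at $P_j$ with $\rho_j:=|\zeta_j-\zeta_{j-1}|^2\ne0$. Define
\[
s_0=1,\qquad s_j=\frac{\rho_j}{\alpha_js_{j-1}},\qquad y_j=\frac{\hat\zeta_j}{s_j},\qquad
D_{i,j}=\langle y_i,y_j\rangle=\frac{|\zeta_i-\zeta_j|^2}{s_is_j}.
\]
Let $x_1,\dots,x_N$ be the standard basis of $\C^N$, and put $x_0=x_{-1}=0$. We introduce the matrix $M$ by
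\begin{equation}\label{M}
Mx_j=\sum_{i=0}^{j-1}D_{i,j}\,(x_{i+1}-x_{i-1}).
\end{equation}
It is upper triangular, with $M_{j,j}=\alpha_j$ and $M_{i,j}=D_{i-1,j}-D_{i+1,j}$ for $i<j$.

Let $\Lambda_j$ be the set of values of $\lambda$ if step $j$ is horizontal, and of $\mu$ if it is vertical. Let $c_j$ be the image of $x_j$ under the spectral projector of $M$ for the eigenvalues in $\Lambda_j$. Expanding the resolvent gives
\begin{equation}\label{c}
c_j=\sum_{r\geq 0}\ \sum_{1\le i_0<\dots<i_r=j}M_{i_0,i_1}\cdots M_{i_{r-1},i_r}
\left(\sum_{t_0\in\Lambda_j}\operatorname*{Res}_{t=t_0}\ \prod_{k=0}^r\frac1{t-\alpha_{i_k}}\right)x_{i_0}.
\end{equation}
In particular $c_j-x_j$ lies in the span of $x_1,\dots,x_{j-1}$, and $c_j$ is polynomial in the $D_{i,k}$. Denote by $a_1,\dots,a_n$ the vectors $c_j$ of the horizontal steps, in their order along $\Gamma$, and by $b_1,\dots,b_m$ those of the vertical steps.

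Next we define a linear form $\varepsilon$, a skew form $\omega$ and a linear map $E:\C^N\to V$. We set $\varepsilon(x_i)=1$ for odd $i$ and $\varepsilon(x_i)=0$ for even $i$. For $i>j$ we set $\omega(x_i,x_j)=1$ if $i$ is even and $j$ is odd, and $\omega(x_i,x_j)=0$ otherwise. Finally $Ex_j=y_j-y_0$.

Pfaffians are indexed by vectors $v,w\in\C^N$ and two further symbols $o,*$. Their entries are
\[
(v,w)=\omega(v,w),\quad (o,w)=\varepsilon(w),\quad (*,w)=\varepsilon(w)y_0+Ew,\quad (o,*)=y_0 .
\]
For a list $S=(w_1,\dots,w_k)$ of vectors put
\[
\bigl(\tau[S],\,Y[S]\bigr)=
\begin{cases}
\bigl(\Pf(S),\ \Pf(o,*,S)\bigr)&(k\text{ even}),\\
\bigl(\Pf(o,S),\ \Pf(*,S)\bigr)&(k\text{ odd}).
\end{cases}
\]
These are alternating and multilinear in $S$, and $Y[S]$ takes values in $V$. The following identity will produce all the equations that contain $\lambda$ or $\mu$.

\begin{lemma}\label{lem:key}
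Let $\xi[S]=\sum_{i=1}^k(-1)^{i-1}\tau[S\setminus w_i]\,w_i$. For any two lists $S$ and $S'$,
\begin{equation}\label{key}
\langle Y[S],Y[S']\rangle=\tau\bigl[M\xi[S'],S\bigr]+\tau\bigl[M\xi[S],S'\bigr].
\end{equation}
\end{lemma}
\begin{proof}
The definitions give
\begin{equation}\label{om}
\varepsilon(x_{i+1}-x_{i-1})=0,\qquad\omega(x_{i+1}-x_{i-1},x_j)=\delta_{ij}\qquad(1\le i<N).
\end{equation}
Put $J(v,w)=\varepsilon(v)\varepsilon(w)+\omega(v,w)$, so that $J(x_i,x_1)=1$ for all $i$. By (\ref{M}) and (\ref{om}) we have $\varepsilon(Mx_j)=D_{0,j}$. Likewise $J(x_i,Mx_j)$ equals $D_{0,j}-D_{i,j}$ for $i<j$, and $D_{0,j}$ for $i\geq j$. Since $\langle Ex_i,Ex_j\rangle=D_{i,j}-D_{0,i}-D_{0,j}$, it follows that
\begin{equation}\label{gram}
\langle y_0,Ew\rangle=\varepsilon(Mw),\qquad\langle Ev,Ew\rangle=-J(v,Mw)-J(w,Mv).
\end{equation}

If $k$ is even, expanding $\Pf(o,o,S)=0$ gives $\varepsilon(\xi[S])=0$. If $k$ is odd, expanding $\Pf(o,S)$ gives $\varepsilon(\xi[S])=\tau[S]$. Expansion along $*$ and along $w$ now yields, for both parities,
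\begin{equation}\label{exp}
Y[S]=\tau[S]\,y_0+E\xi[S],\qquad\tau[w,S]=\tau[S]\,\varepsilon(w)-J(\xi[S],w).
\end{equation}
Abbreviate $\tau=\tau[S]$, $\xi'=\xi[S']$ and so on. By (\ref{gram}) and the first formula of (\ref{exp}),
\[
\langle Y,Y'\rangle=\bigl(\tau\,\varepsilon(M\xi')-J(\xi,M\xi')\bigr)+\bigl(\tau'\varepsilon(M\xi)-J(\xi',M\xi)\bigr).
\]
The second formula of (\ref{exp}) turns this into (\ref{key}).
\end{proof}

We also need two standard Pfaffian identities \cite{Hir}. For any four symbols $1,2,3,4$, with $\Pf$ omitted,
\begin{align}
&(1234S)(S)=(12S)(34S)-(13S)(24S)+(14S)(23S)&&(k\text{ even}),\label{P1}\\
&(123S)(4S)-(124S)(3S)+(134S)(2S)-(234S)(1S)=0&&(k\text{ odd}).\label{P2}
\end{align}

\begin{theorem}\label{thm:main}
For $l=(l_1,l_2)\in\Pi$ put
\[
S(l)=(a_{l_1},\dots,a_1,b_{l_2},\dots,b_1),\qquad \tau(l)=\tau[S(l)],\qquad Y(l)=Y[S(l)].
\]
Then $\tau$ and $Y=(F,G,H)$ satisfy (\ref{B1})--(\ref{B3}), and $(\tau,Y)=\pm(1,y_j)$ at $P_j$. The Cauchy problem $z(P_j)=\zeta_j$ for (\ref{eq}) is solvable if and only if $\tau F\neq0$ on $\Pi$, and its solution is
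\begin{equation}\label{sol}
z(l)=\frac{G(l)}{F(l)} .
\end{equation}
In particular, every solution of (\ref{eq}) on $\Pi$ has this form.
\end{theorem}
\begin{proof}
The vector $Mx_j-\alpha_jx_j$ lies in the span of $c_1,\dots,c_{j-1}$. The projector that defines $c_j$ commutes with $M$, fixes the $c_i$ of the same direction and annihilates the others. Hence $Mc_j-\alpha_jc_j$ is a combination of the earlier $c_i$ of the same direction.

Put $S=S(l)$, $a=a_{l_1+1}$ and $b=b_{l_2+1}$, whenever these exist. By the previous paragraph the span $W$ of $S$ is invariant under $M$. Modulo $W$ we have $Ma\equiv\lambda a$, $Mb\equiv\mu b$ and
\[
\xi[S]\equiv0,\quad\xi[a,S]\equiv\tau[S]\,a,\quad\xi[b,S]\equiv\tau[S]\,b,\quad\xi[a,b,S]\equiv\tau[b,S]\,a-\tau[a,S]\,b.
\]
If $S'$ contains $S$, then $\tau[w,S']$ depends only on $w$ modulo $W$. Lemma \ref{lem:key} therefore gives $\langle Y[S],Y[S]\rangle=0$ and
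\begin{align*}
\langle Y[S],Y[a,S]\rangle&=\lambda\,\tau[S]\,\tau[a,S],\\
\langle Y[S],Y[b,S]\rangle&=\mu\,\tau[S]\,\tau[b,S],\\
\langle Y[a,S],Y[b,S]\rangle&=(\lambda-\mu)\,\tau[S]\,\tau[a,b,S],\\
\langle Y[S],Y[a,b,S]\rangle&=(\lambda-\mu)\,\tau[a,S]\,\tau[b,S].
\end{align*}
Taking $(1,2,3,4)=(o,*,a,b)$ in (\ref{P1}) or (\ref{P2}) gives
\[
Y[a,b,S]\,\tau[S]-Y[S]\,\tau[a,b,S]=Y[a,S]\,\tau[b,S]-Y[b,S]\,\tau[a,S].
\]
The list $S_{10}$ is $(a,S)$. The lists $S_{01}$ and $S_{11}$ differ from $(b,S)$ and $(a,b,S)$ by permutations of the same sign $(-1)^{l_1}$. This proves (\ref{B1})--(\ref{B3}).

At $P_k$ the list is a permutation of $(c_k,\dots,c_1)$. Up to a common sign we may therefore replace it by $X_k=(x_k,\dots,x_1)$. For $k\geq2$, replace $x_k$ by $x_k-x_{k-2}$ and expand using (\ref{om}). This gives $\tau[X_k]=\tau[X_{k-2}]$, so $\tau[X_k]=1$ for all $k$. For $1\le i<k$, the span of $X_k\setminus x_i$ contains $x_{i+1}-x_{i-1}$, which pairs to zero with $o$ and with all members of that list. Hence $\tau[X_k\setminus x_i]=0$ and $\xi[X_k]=x_k$. By (\ref{exp}), $Y[X_k]=y_k$. The remaining assertions follow from Proposition \ref{prop:bil}.
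\end{proof}

For example, take $n=m=1$ with the horizontal step first. Then $b_1=x_2+D_{0,2}\,x_1/(\mu-\lambda)$, and
\[
\tau(0,1)=\frac{D_{0,2}}{\mu-\lambda},\qquad Y(0,1)=\frac{D_{0,2}}{\mu-\lambda}\,y_1+y_2-y_0 .
\]

The Christoffel dual $z^*$ of an isothermic net \cite{BP,BS} is defined by $z^*_{10}-z^*=\lambda(z_{10}-z)^{-1}$ and $z^*_{01}-z^*=\mu(z_{01}-z)^{-1}$. It has a similar formula. Let $*_F$ and $*_G$ be symbols whose entries are the $F$- and $G$-components of those of $*$, with $(*_F,*_G)=0$.

\begin{corollary}
Put $B[S]=\Pf(*_F,*_G,S)$ for even $k$ and $B[S]=\Pf(o,*_F,*_G,S)$ for odd $k$. Then $z^*(l)=B[S(l)]/\tau(l)$ is a Christoffel dual of the solution (\ref{sol}).
\end{corollary}
\begin{proof}
The identities (\ref{P1}) and (\ref{P2}) for $(o,*_F,*_G,w)$ give
\[
B[w,S]\,\tau[S]-B[S]\,\tau[w,S]=F[S]\,G[w,S]-G[S]\,F[w,S].
\]
Hence $z^{*\prime}-z^*=(z'-z)/(ss')$ on each edge, and we apply (\ref{edge}).
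\end{proof}

\begin{remark}\rm
The proof of Theorem \ref{thm:main} applies to any number of lattice directions with pairwise disjoint sets of nonzero parameters, if the list $S(l)$ is ordered by direction. It therefore covers iterated Darboux transformations as well. If $\alpha_j=\rho_j$ for all $j$, then $s=1$ and $F=\tau$. In this case flips are Adler's recuttings \cite{Adl}, and (\ref{sol}) solves the recutting of polygons in any dimension.
\end{remark}

\section{Factorization and Degrees of the $\tau$ Functions}
From now on the coordinates of $\zeta_0,\dots,\zeta_N$ are indeterminates, while $\lambda$ and $\mu$ keep fixed numerical values. Put
\[
A_\Gamma=\C[\zeta_0,\dots,\zeta_N],\qquad R_\Gamma=A_\Gamma[\rho_1^{-1},\dots,\rho_N^{-1}].
\]
Both rings are factorial. The $s_j$ are units of $R_\Gamma$. By (\ref{c}), $\tau(l)$ and the components of $Y(l)$ lie in $R_\Gamma$, which is the Laurent property of the system (\ref{B1})--(\ref{B3}). Let $\mathcal F_\Gamma$ be the family of all $\tau(l)$ and $F(l)$ with $l\in\Pi\setminus\Gamma$.

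\subsection{Irreducibility and Coprimeness}
We first separate the members of $\mathcal F_\Gamma$ by means of a one-soliton solution. Fix $v_0\in\C^d$ with $|v_0|^2=1$. Choose square roots $f_i$ of $\lambda(i)$ and $g_j$ of $\mu(j)$ so that equal numbers have equal roots.

\begin{lemma}\label{lem:sep}
For each member of $\mathcal F_\Gamma$ there are Cauchy data on the line $\C v_0$, with all $\rho_j\neq0$, at which this member vanishes and no other member does.
\end{lemma}
\begin{proof}
Put
\begin{gather*}
\eta=\kappa\prod_{i<l_1}\frac{1+pf_i}{1-pf_i}\prod_{j<l_2}\frac{1+pg_j}{1-pg_j},\qquad u=\frac{1-\eta}{1+\eta},\\
z=\Bigl(\sum_{i<l_1}f_i+\sum_{j<l_2}g_j+\frac up\Bigr)v_0 .
\end{gather*}
For $l\ne l'$, the ratio $\eta(l)/\eta(l')$ is a nonconstant function of $p$. Indeed, our choice of roots and the condition $f_i\ne\pm g_j$ prevent any cancellation of zeros and poles. Fix $p\neq0$ so that all these ratios are finite and different from $0$ and $\pm1$.

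Write $f=f_{l_1}$ and $g=g_{l_2}$. Substitution gives $z_{10}-z=f\,uu_{10}\,v_0$, $z_{01}-z=g\,uu_{01}\,v_0$ and
\[
z_{10}-z_{01}=(f-g)\,\frac{(1-\eta)(1-\eta_{11})}{(1+\eta_{10})(1+\eta_{01})}\,v_0 .
\]
For generic $\kappa$ this $z$ is a solution, so it is given by Theorem \ref{thm:main}. By (\ref{edge}), $s=u^2\,u(0,0)^{\mp2}$, where the sign depends on the parity of $l_1+l_2$. Then (\ref{B2}) reads
\[
\frac{\tau\tau_{11}}{\tau_{10}\tau_{01}}=u(0,0)^{\pm4}\,\frac{f-g}{f+g}\left(\frac{(1-\eta)(1-\eta_{11})}{(1-\eta_{10})(1-\eta_{01})}\right)^2 .
\]
We solve this recursively, starting from $\tau=\pm1$ on $\Gamma$. Each of $\tau/(1-\eta)^2$ and $F/(1+\eta)^2$ is then a nonzero constant times a Laurent monomial in the quantities $1\pm\eta(P_j)$. By continuity, the resulting expressions for $\tau$ and $F$ hold for every $\kappa$ such that $\eta\ne\pm1$ on $\Gamma$. It remains to choose $\kappa$ with $\eta(l)=1$ for the member $\tau(l)$, or with $\eta(l)=-1$ for the member $F(l)$.
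\end{proof}

In particular no member of $\mathcal F_\Gamma$ is zero. Hence $z(l)$ and $s(l)=\tau(l)/F(l)$ are rational functions of the data, and they satisfy (\ref{eq}) and (\ref{edge}).

Let $\Gamma'$ be obtained from $\Gamma$ by flipping $P_j$ to $Q$. Put $\alpha=\alpha_j$, $\beta=\alpha_{j+1}$ and
\[
e=\zeta_j-\zeta_{j-1},\quad e'=\zeta_{j+1}-\zeta_j,\quad\delta=|e+e'|^2,\quad\theta=|\beta e+\alpha e'|^2 .
\]
Note that $\theta=\alpha\beta\delta+(\beta-\alpha)(\beta\rho_j-\alpha\rho_{j+1})$. A bar will mark the corresponding quantities of $\Gamma'$, so that $\bar\delta=\delta$. From (\ref{leg}) and (\ref{edge}) we obtain
\begin{gather}
z(Q)=\zeta_j+(\beta-\alpha)\,\frac{\alpha\rho_{j+1}e+\beta\rho_je'}{\theta},\qquad s(Q)=\alpha\beta\,\frac{\delta}{\theta}\,s_j,\label{flip1}\\
\bar\rho_j=\beta^2\,\frac{\delta}{\theta}\,\rho_j,\qquad\bar\rho_{j+1}=\alpha^2\,\frac{\delta}{\theta}\,\rho_{j+1},\qquad\theta\bar\theta=\alpha^2\beta^2\delta^2 .\label{flip2}
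\end{gather}
The reverse flip has the same form. The values of $z$ on $\Gamma'$ therefore generate the same field, so their coordinates are algebraically independent. Moreover
\begin{equation}\label{rings}
A_\Gamma[(\delta\theta)^{-1}]=A_{\Gamma'}[(\delta\bar\theta)^{-1}],\qquad R':=R_\Gamma[(\delta\theta)^{-1}]=R_{\Gamma'}[(\delta\bar\theta)^{-1}].
\end{equation}

We say that an element of a factorial ring has {\it type $d$} if, up to a unit, it is
\begin{itemize}
\item a prime, when $d\ge3$;
\item a product of two non-associated primes, when $d=2$;
\item the square of a prime, when $d=1$.
\end{itemize}
The quadratic form $|x|^2$ on $\C^d$ has type $d$.

\begin{theorem}\label{thm:irr}
The members of $\mathcal F_\Gamma$ have type $d$ and are pairwise coprime in $R_\Gamma$.
\end{theorem}
\begin{proof}
Consider first a point $Q$ reached by one flip. By (\ref{B2}) and (\ref{flip1}), $\tau(Q)$ and $F(Q)$ equal $\delta$ and $\theta$ up to units of $R_\Gamma$. Each of $\delta$ and $\theta$ has the form $|v|^2$, where $v$ is part of a linear coordinate system. Their prime factors involve both $e$ and $e'$, and so divide no $\rho_i$. Hence both have type $d$ in $R_\Gamma$.

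For data on the line $\C v_0$, the equation $|v|^2=0$ forces $v=0$, so that all prime factors of $|v|^2$ vanish. Lemma \ref{lem:sep} now shows that each of $\tau(Q)$ and $F(Q)$ is coprime to every other member of $\mathcal F_\Gamma$. The same holds for the two members of $\mathcal F_{\Gamma'}$ at $P_j$.

Next let $l\notin\Gamma\cup\Gamma'$. The Pfaffians constructed from $\Gamma$ and from $\Gamma'$ give the same $z$, by uniqueness, and the same $s$, by (\ref{edge}). By (\ref{B2}), the ratio $\phi$ of the two $\tau$ functions satisfies $\phi\phi_{11}=\phi_{10}\phi_{01}$. Each value of $\phi$ is thus a Laurent monomial in its values on $\Gamma'$, and so a unit of $R'$. Hence the two versions of $\tau(l)$ are associated in $R'$, and so are the two versions of $F(l)$. By the previous paragraph they are coprime to the elements inverted on the respective sides of (\ref{rings}). Their prime factorizations in $R_\Gamma$, $R'$ and $R_{\Gamma'}$ therefore correspond. Thus the flip preserves type and coprimeness for members at points outside $\Gamma\cup\Gamma'$.

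Given $l\notin\Gamma$, take a sequence of flips leading to a staircase through $l$, and stop just before $l$ is first reached. The one-flip case then gives the type of $\tau(l)$ and $F(l)$. For two members at $l$ and $l'$, stop just before either point is first reached. The one-flip case then gives their coprimeness.
\end{proof}

\subsection{Degrees and Singularities}
It remains to find the exact powers of the $\rho_j$ in the Pfaffians. Let $l\notin\Gamma$, and let $\Delta(l)$ be the set of cells enclosed by $\Gamma$ and the horizontal and vertical segments from $l$ to $\Gamma$. Let $\nu(l)$ be the number of these cells. For a cell $c$ with lower left vertex $(i,j)$ put $k(c)=i+j$. Define
\[
\chi(l)=\prod_{c\in\Delta(l)}s_{k(c)}\,s_{k(c)+2},\qquad T=\chi\tau,\qquad(\Phi,\Psi)=s_{l_1+l_2}\,\chi\,(F,G).
\]
Then $z=\Psi/\Phi$.

\begin{theorem}\label{thm:deg}
Let $l\in\Pi\setminus\Gamma$.
\begin{enumerate}
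\item $T(l)$ and $\Phi(l)$ are homogeneous polynomials in the Cauchy data of degree $2\nu(l)$. The components of $\Psi(l)$ are homogeneous polynomials of degree $2\nu(l)+1$.
\item $T(l)$ and $\Phi(l)$ have type $d$ in $A_\Gamma$. All these polynomials, together with $\rho_1,\dots,\rho_N$, are pairwise coprime.
\item For $d\ge2$, $\Phi(l)$ is the least common denominator of the components of $z(l)$. For $d=1$, the reduced denominator of $z(l)$ is $\Phi(l)^{1/2}$, of degree $\nu(l)$, and the reduced numerator has degree $\nu(l)+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal O$ be the localization of $A_\Gamma$ at a prime factor of some $\rho_i$. For a flip of $\Gamma$, both $\delta$ and $\theta$ are units of $\mathcal O$. By (\ref{flip2}) and (\ref{rings}), $\mathcal O$ is then also the localization of $A_{\Gamma'}$ at a prime factor of $\bar\rho_i$. By induction the same holds for every staircase. Consequently all $z(l)$ have components in $\mathcal O$, and the $\delta$ and $\theta$ of every flip are units of $\mathcal O$.

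In particular, $|z_{11}-z|^2$ is a unit of $\mathcal O$ for every cell. By (\ref{flip1}), so is $s(l)/s_{l_1+l_2}$ for every $l$. Formula (\ref{flip1}) also shows that $z(l)$ is homogeneous of degree one and that $s(l)/s_{l_1+l_2}$ is homogeneous of degree zero.

The second equation of (\ref{B2}) can be written as
\[
\frac{\tau_{10}\tau_{01}}{\tau\tau_{11}}=\frac{|z_{11}-z|^2}{(\lambda-\mu)\,ss_{11}} .
\]
The product of the left sides over $\Delta(l)$ telescopes to $\pm\tau(l)$, since $\tau=\pm1$ on $\Gamma$. Therefore
\[
T(l)=\pm\prod_{c\in\Delta(l)}\frac{|z_{11}-z|^2}{\lambda-\mu}\cdot\frac{s_{k(c)}s_{k(c)+2}}{ss_{11}},\qquad
\Phi(l)=\frac{s_{l_1+l_2}}{s(l)}\,T(l).
\]
Both are homogeneous of degree $2\nu(l)$, and both are units of every such $\mathcal O$. Since they also lie in $R_\Gamma$, they are polynomials coprime to all $\rho_i$. The components of $\Psi=\Phi z$ lie in $R_\Gamma$ and in every $\mathcal O$, so they are polynomials too. This proves the first assertion. The second now follows from Theorem \ref{thm:irr}.

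For the third, let $\pi$ be a prime factor of $\Phi(l)$ and work in $R_\Gamma$. It cannot divide all components of $Y(l)$. If it did, then by (\ref{B1}) it would divide $\tau(l)\tau(l')$ for a neighbour $l'$ of $l$, contrary to Theorem \ref{thm:irr}.

Let $d\ge2$, and suppose that $\pi$ divides all components of $G$. Then $\pi^2$ divides $|G|^2=FH$. As $F$ is squarefree, $\pi$ divides $H$, which we have just excluded. For $d=1$, $F$ is associated to $\pi^2$. The relation $G^2=FH$ then shows that $\pi$ divides $G$, and that $\pi^2$ does not, since otherwise $\pi$ would divide $H$.
\end{proof}

For instance, let $d\geq2$ and prescribe data on two adjacent sides of $\Pi$. Then $z$ at the opposite corner has degree exactly $2nm+1$. Thus (\ref{eq}) has quadratic degree growth in every dimension and for all admissible parameters. The third assertion also gives the following form of singularity confinement.

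\begin{corollary}
For $l\notin\Gamma$, the rational function $z(l)$ is regular at given Cauchy data if and only if $\Phi(l)\ne0$ there. This holds even if the step-by-step evolution breaks down before it reaches $l$. The polar hypersurfaces of two different vertices have no common component.
\end{corollary}

\subsection{Reduction to the Scalar Equation}
Let $d=1$. By (\ref{eq}), the relations
\[
u(0,0)=1,\qquad z_{10}-z=f_{l_1}uu_{10},\qquad z_{01}-z=g_{l_2}uu_{01}
\]
are compatible, and by (\ref{edge}) they give $u^2=s$.

\begin{corollary}
For $d=1$ there are $\sigma^{(0)}(l),\sigma^{(1)}(l),\sigma^{(2)}(l)\in R_\Gamma$ whose squares are the Pfaffians $F(l),\tau(l),H(l)$, such that $z=\sigma^{(2)}/\sigma^{(0)}$ and
\begin{equation}\label{hkm}
\begin{aligned}
\sigma^{(2)}_{10}\sigma^{(0)}-\sigma^{(0)}_{10}\sigma^{(2)}&=f_{l_1}\,\sigma^{(1)}_{10}\sigma^{(1)},\\
\sigma^{(2)}_{01}\sigma^{(0)}-\sigma^{(0)}_{01}\sigma^{(2)}&=g_{l_2}\,\sigma^{(1)}_{01}\sigma^{(1)} .
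\end{aligned}
\end{equation}
\end{corollary}
\begin{proof}
Each $s_j=u(P_j)^2$ is the square of a unit of $R_\Gamma$. By Theorem \ref{thm:deg} and the values of $F$ on $\Gamma$, every $F(l)$ is then a square $(\sigma^{(0)})^2$ in $R_\Gamma$. Put $\sigma^{(1)}=u\sigma^{(0)}$ and $\sigma^{(2)}=z\sigma^{(0)}$. Their squares are $\tau$ and $H$, so they lie in the factorial ring $R_\Gamma$. The relations defining $u$ become (\ref{hkm}).
\end{proof}

Equations (\ref{hkm}) are the bilinear equations of dSKdV found in \cite{HKM}, at one value of the auxiliary variable used there. They are therefore solved, for arbitrary Cauchy data, by Laurent polynomials. Theorem \ref{thm:deg} shows that this passage to square roots is special to the scalar equation: for $d\ge3$ the denominator $\Phi(l)$ has no proper factor.

\end{document}
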